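\documentclass{article}

\title{Almost all races between sums of two squares are completely biased}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\quadratic}{\chi_{-4}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Gorodetsky showed under GRH that the sums of two squares in one progression modulo $q$ outnumber those in another 100\% of the time, provided a certain signed sum of square roots of central $L$-values is positive. He expected this sum to be nonzero unless it vanishes trivially, and asked whether its positivity can be established statistically, without Chowla's conjecture.

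We answer this assuming only GRH. For almost all $q$, every quadratic residue beats every nonresidue. Moreover, for almost all $q$ and almost all pairs of progressions the sum is nonzero, and has size $(\log q)^{1/2+\sqrt{\log 2}+o(1)}$. Thus almost every race has a winner that leads on a set of natural density one, although typically both contestants are nonresidues. The proof combines large values of quadratic $L$-functions with the Littlewood--Offord inequality.
\end{abstract}

\section{Introduction}
\subsection{Review of the bias for sums of two squares}
Write $S(x;q,a)$ for the number of positive integers up to $x$ that are sums of two squares and are congruent to $a \bmod q$. Call the class $a$ \emph{admissible} if $(a,q)=1$ and $a\equiv 1 \bmod (4,q)$. The admissible classes form a group $G_q$, and by a theorem of Prachar \cite{Prachar} they all receive asymptotically the same share of the sums of two squares. We say that $a$ \emph{beats} $b$ if the integers $n$ with $S(n;q,a)>S(n;q,b)$ have natural density $1$. The race between $a$ and $b$ is \emph{completely biased} if one of them beats the other.

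Let $\quadratic$ be the nonprincipal character modulo $4$. By GRH we mean the Riemann hypothesis for all Dirichlet $L$-functions. The following result is our starting point.

\begin{thm*}[Gorodetsky {\cite[Thm.~1.1]{Gor}}]
Assume GRH and let $a,b\in G_q$. Then $a$ beats $b$ if the number
\begin{equation}\label{eq:C}
C_{q,a,b}=\sum_{\substack{\chi \bmod q\\ \chi \text{ real}}}(\chi(a)-\chi(b))\left(1-\frac{\chi(2)}{\sqrt 2}\right)^{-1/2}\sqrt{L\left(\tfrac12,\chi\right)L\left(\tfrac12,\chi\quadratic\right)}
\end{equation}
is positive.
\end{thm*}

If $a/b$ is a square modulo $q$, every term in \eqref{eq:C} is zero. In all other cases Gorodetsky expects $C_{q,a,b}\neq 0$. When $a$ is a quadratic residue and $b$ is not, the terms are nonnegative, and this expectation follows from Chowla's conjecture \cite{Chowla} that $L(1/2,\chi)\ne0$ for real $\chi$. For most $q$, however, almost all pairs consist of two nonresidues. Then terms of both signs occur, and Chowla's conjecture does not prevent them from cancelling. In \cite[\S1.2]{Gor} it is asked whether positivity can be proved, at least statistically, without such a hypothesis.

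\subsection{Main theorems and corollary}
A statement holds for \emph{almost all} $q$ if it fails for only $o(Q)$ of the integers $q\le Q$ as $Q\to\infty$. Our first theorem determines the typical size of $C_{q,a,b}$, and in particular shows that it is almost never zero. Put
\[ \alpha=\tfrac12+\sqrt{\log 2}=1.3325\ldots.\]

\begin{thm}\label{thm:main}
Assume GRH and fix $\varepsilon>0$. For almost all $q$, the inequalities
\[ (\log q)^{\alpha-\varepsilon}\le |C_{q,a,b}|\le (\log q)^{\alpha+\varepsilon}\]
hold for at least $(1-\varepsilon)|G_q|^2$ pairs $a,b\in G_q$. The race between any such pair is completely biased.
\end{thm}

A finite intersection of sets of density $1$ has density $1$, so we deduce the following.

\begin{cor}\label{cor:many}
Assume GRH, and fix $s\ge2$ and $\varepsilon>0$. For almost all $q$, at least $(1-\varepsilon)|G_q|^s$ of the tuples $(a_1,\ldots,a_s)$ of admissible classes have the property that the numbers $S(n;q,a_i)$ stand in one and the same strict order for a density-$1$ set of $n$.
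\end{cor}

When one contestant is a quadratic residue we can treat all pairs at once and name the winner.

\begin{thm}\label{thm:res}
Assume GRH. For all $q\le Q$ with at most $Q(\log Q)^{-1/2+o(1)}$ exceptions, every quadratic residue in $G_q$ beats every nonresidue in $G_q$.

More generally, fix an integer $h\ge1$. For all $q\le Q$ with at most $Q(\log Q)^{-1+2^{-h}+o(1)}$ exceptions, the nonresidues in $G_q$ that are not beaten by every residue lie in fewer than $2^{h-1}$ cosets of the squares.
\end{thm}

A proof of GRH for Dirichlet $L$-functions, due to Alp\"oge with Claude, has recently been announced; see the exposition \cite{RH}. We have not checked it, and so we keep GRH as a stated hypothesis. Granting it, all our results are unconditional.

We fall short of treating every modulus. If $q$ is an odd prime then \eqref{eq:C} has at most one nonzero term, so the problem is a case of Chowla's conjecture, and we prove nothing new about it.

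\subsection{Comparison with primes}
Rubinstein and Sarnak \cite{RS} analysed prime races under GRH and the linear independence of the ordinates of zeros. They found that every ordering of the contestants occurs with positive logarithmic density. Two nonresidues each lead half of the time, and races with a fixed number of contestants become fair as $q\to\infty$. Corollary~\ref{cor:many} shows that sums of two squares behave in the opposite way: in a typical race to a large modulus, all orderings but one have density zero.

\subsection{Nonvanishing of central values}
Under GRH, \"Ozl\"uk and Snyder \cite{OS} proved that $L(1/2,\chi)\neq0$ for at least $15/16$ of the quadratic characters, a proportion slightly improved by Katz and Sarnak \cite{KS}. Soundararajan \cite{Sound2000} obtained $7/8$ unconditionally. For prime conductors, Andrade and Baluyot \cite{AB} obtained $3/4$ under GRH, and Baluyot and Pratt \cite{BP} obtained a positive proportion without it. Density-one nonvanishing has recently been achieved over function fields, beginning with Koymans, Pagano and Shusterman \cite{KPS}. To our knowledge it is open over $\mathbb{Q}$, even on GRH.

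These results over $\mathbb Q$ allow a positive proportion of the central values to vanish, and they do not address cancellation between different values. We do not improve the proportions. Instead we exploit the many characters that appear in \eqref{eq:C} when $q$ is typical.

\section{Origin of the nonvanishing and a variation}
\subsection{A sum over divisors}\label{sec:divisors}
From now on we assume GRH. The letter $p$ denotes a prime, and $r$ always denotes a prime congruent to $1 \bmod 4$. We write $\omega(q)$ for the number of distinct prime factors of $q$, and we set
\[ H=\log\log Q,\qquad \lambda=\sqrt{\log 2}=0.8325\ldots.\]
Let $\kappa_m$ be the primitive quadratic character attached to $\mathbb{Q}(\sqrt m)$. For squarefree $n>1$ put
\[ L_n(s)=L(s,\kappa_n)L(s,\kappa_{-n}),\qquad L_n=L_n(1/2).\]
GRH gives $L_n\ge0$. We call $n$ \emph{good} if $L_n>0$, and \emph{bad} otherwise. Quadratic characters have root number $1$, so for bad $n$ the zero of $L_n(s)$ at $1/2$ has order at least $2$.

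Let $q^\flat$ be the product of the odd primes dividing $q$, multiplied by $2$ if $8\mid q$. For $n\mid q^\flat$ with odd part $n'$, define a character of $G_q$ by
\[ \xi_n(a)=\leg{a}{n'}\ \text{ if $n$ is odd},\qquad \xi_n(a)=\kappa_2(a)\leg{a}{n'}\ \text{ if $n$ is even}.\]
These are all the real characters of $G_q$. A product $\xi_{n_1}\cdots\xi_{n_s}$ is trivial precisely when $n_1\cdots n_s$ is a square. An element of $G_q$ is a quadratic residue precisely when every $\xi_n$ equals $1$ on it.

Each $\xi_n$ is the restriction of one or two real characters $\chi\bmod q$. If $n>1$, then $\chi$ and $\chi\quadratic$ are induced by $\kappa_n$ and $\kappa_{-n}$ in some order. The missing Euler factors are positive at $1/2$, and $\sum_{p\mid q}p^{-1/2}\ll\sqrt{\omega(q)}$. Therefore $C_{q,a,b}=W_q(a)-W_q(b)$, where
\begin{equation}\label{eq:W}
W_q(a)=\sum_{1<n\mid q^\flat}w_q(n)\xi_n(a),\qquad w_q(n)=\sqrt{L_n}\,\exp\big(O(\sqrt{\omega(q)})\big)\ge0 .
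\end{equation}

\subsection{Why the sum rarely cancels}
Here is an informal account of Theorem~\ref{thm:main}. If $a\in G_q$ is random, $W_q(a)$ is a sum of random signs with weights. Were the signs independent, the Littlewood--Offord inequality would show that no value is taken often. They are far from independent, since about $2^{\omega(q)}$ signs are generated by about $\omega(q)$ of them.

The remedy is that very few of the weights matter. A typical $q\le Q$ has about $e^{\lambda^2H}$ divisors $n$, and $\log L_n$ should behave like a Gaussian with mean $H$ and variance $2H$. We therefore expect $e^{(\lambda^2-t^2)H}$ divisors with $L_n\approx e^{(1+2t)H}$, for $0\le t\le\lambda$. They contribute
\[ \exp\big((1+2t+\lambda^2-t^2)H\big)\]
to the variance of $W_q$. The exponent increases up to $t=1$, and $\lambda<1$. So the variance comes from $t$ close to $\lambda$, which explains the value of $\alpha$. This is the frozen phase of Derrida's random energy model \cite{Derrida}. The divisors involved are so sparse that no short product of them is a square. Their signs are thus $M$-wise independent for a large $M$, and this turns out to be enough.

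The upper bounds for $L_n$ that we need follow Soundararajan's method \cite{Sound2009}. For lower bounds we use the idea of Radziwi\l\l{} and Soundararajan \cite{RadS2024} of combining the one-level density of zeros with information on a short sum over primes. This succeeds only with positive probability. A typical $q$ has many large prime factors, and each of them provides a fresh attempt.

\subsection{Nonvanishing in a given set of twists}
Theorem~\ref{thm:res} asks for good divisors in prescribed sets. It rests on the following result, which we prove by showing that the low-lying zeros of distinct twists are uncorrelated.

\begin{thm}\label{thm:twists}
Assume GRH. Let $X\ge2$, and let $\mathcal{L}$ be a set of $K\ge1$ squarefree integers in $[1,X^{1/100}]$. The number of primes $p\in(X/2,X]$ for which $p\ell$ is bad for every $\ell\in\mathcal{L}$ is
\[ \ll \frac{X}{\log X}\left(\frac1K+\frac1{\log X}\right),\]
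with an absolute implied constant.
\end{thm}

\subsection{Martin's conjecture}
Martin conjectured a bias modulo $4$ for the summatory function of $\omega$; see Meng \cite{Meng}. Gorodetsky \cite[Thm.~2.1]{Gor} proved a natural density version for general moduli, subject to a positivity condition on central values. We verify that condition for almost all moduli. Let $\Omega$ count prime factors with multiplicity.

\begin{thm}\label{thm:omega}
Assume GRH. For all $q\le Q$ with at most $Q(\log Q)^{-1/2+o(1)}$ exceptions, the following holds. If $(ab,q)=1$, $a$ is a quadratic residue modulo $q$ and $b$ is not, then for a density-$1$ set of $n$,
\[ \sum_{\substack{m\le n\\ m\equiv a \bmod q}}\omega(m)<\sum_{\substack{m\le n\\ m\equiv b \bmod q}}\omega(m)
\qquad\text{and}\qquad
\sum_{\substack{m\le n\\ m\equiv a \bmod q}}\Omega(m)>\sum_{\substack{m\le n\\ m\equiv b \bmod q}}\Omega(m).\]
\end{thm}

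\section{Preparatory lemmas}
\subsection{Sums over primes}
We write $\EE_p$ for the average over the primes $p\in(X/2,X]$. The GRH bounds for character sums over primes \cite[Thm.~13.7]{MV} give
\begin{align}
\sum_{r\le t}\leg nr\log r&\ll \sqrt t\log^2(nt) &&(n\ge1 \text{ not a square},\ t\ge2),\label{eq:grh1}\\
\EE_p\leg pu&\ll X^{-1/2}\log^2X &&(u\le X^2 \text{ odd and not a square}).\label{eq:grh2}
\end{align}
By \eqref{eq:grh1} and partial summation, if $N\ge100$ and $n\le N^2$ is not a square, then
\begin{equation}\label{eq:grh3}
\sum_{(\log N)^6<r\le t}\leg nr\frac{(\log r)^j}{r}\ll1\qquad (j=0,2)
\end{equation}
uniformly in $t$. We use Mertens' estimates for the primes $r$ without comment.

\begin{lem}\label{lem:moments}
Let $k\ge1$ be an integer, let $4C^2\le z\le X^{1/(20k)}$, and let $c_r\in[-C,C]$. Put $v=\sum_{r\le z}c_r^2/r$. The average of
\[ \Big(\sum_{r\le z}\frac{c_r}{\sqrt r}\leg dr\Big)^{2k}\]
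over the integers $1\le d\le X$, or over the primes $d\in(X/2,X]$, is at most $2(2kv/e)^k+O(X^{-1/3})$.
\end{lem}
\begin{proof}
Expand the power as a combination of symbols $\leg du$ with $u\le z^{2k}\le X^{1/10}$. The absolute values of the coefficients sum to at most $(2C\sqrt z)^{2k}\le X^{1/10}$. If $u$ is not a square, the average of the symbol is $O(X^{-1/2}\log^2X)$, by periodicity or by \eqref{eq:grh2}. The coefficients of the squares $u$ are nonnegative. Counting pairings shows that their sum is at most $\frac{(2k)!}{2^kk!}v^k\le2(2kv/e)^k$.
\end{proof}

\subsection{$L$-function estimates}
We use the convention $\widehat F(u)=\int F(t)e^{-2\pi itu}\,dt$. The function $F_\sigma(t)=(\sin(\pi\sigma t)/(\pi\sigma t))^2$ has transform $\sigma^{-1}\max\{0,1-|u|/\sigma\}$. Define
\[ \phi_0(t)=F_{4/5}(t),\qquad \phi_1(t)=F_{1/10}(t)+F_{1/10}(t-5)+F_{1/10}(t+5),\]
and let $g_i=\widehat{\phi_i}$. These transforms are even and Lipschitz, and are supported in $[-4/5,4/5]$ and $[-1/10,1/10]$ respectively. Since $\sin^2+\cos^2=1$, we have
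\begin{equation}\label{eq:dominate}
0\le\phi_0(t)\ll(1+t^2)^{-1}\ll\phi_1(t).
\end{equation}
For $i=0,1$ put
\[ P_i(n,X)=\frac1{\log X}\sum_r\leg nr\frac{\log r}{\sqrt r}\,g_i\!\left(\frac{\log r}{\log X}\right),\qquad Z_i(n,X)=\sum_\gamma\phi_i\!\left(\frac{\gamma\log X}{2\pi}\right).\]
In $P_i$, $n$ is any positive integer. In $Z_i$, $n>1$ is squarefree and $1/2+i\gamma$ runs over the nontrivial zeros of $L_n(s)$, with multiplicity.

\begin{lem}\label{lem:explicit}
For squarefree $n>1$ and $X\ge3$,
\[ Z_i(n,X)=2g_i(0)\frac{\log n}{\log X}-\phi_i(0)-4P_i(n,X)+O\left(\frac{\log\log 3n}{\log X}\right).\]
In particular, if $n\le X^{1.01}$ and $X\to\infty$, then
\begin{equation}\label{eq:Z0}
Z_0(n,X)\le1.525-4P_0(n,X)+o(1).
\end{equation}
\end{lem}
\begin{proof}
By Weil's explicit formula \cite[Thm.~12.13]{MV}, the zeros belonging to a primitive quadratic character $\kappa$ of conductor $\mathfrak f$ contribute
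\[ g_i(0)\frac{\log\mathfrak f}{\log X}-\frac2{\log X}\sum_k\frac{\Lambda(k)\kappa(k)}{\sqrt k}g_i\!\left(\frac{\log k}{\log X}\right)+O\left(\frac1{\log X}\right).\]
We add these expressions for $\kappa_n$ and $\kappa_{-n}$, whose conductors are $n$ or $4n$. For an odd prime $p$, the sum $\kappa_n(p)+\kappa_{-n}(p)$ is $2\leg np$ if $p\equiv1\bmod4$, and is $0$ otherwise. This gives the term $-4P_i$. The squares of primes give $-\phi_i(0)$ up to the stated error, since $\sum_{p\mid 2n}(\log p)/p\ll\log\log3n$. The other terms contribute $O(1/\log X)$.
\end{proof}

The next lemma is a version of formulas used in \cite{Sound2009} and \cite{RadS2024}.

\begin{lem}\label{lem:log}
Let $n\le Q^2$ be good and let $x\ge3$. Then
\[ \log L_n=2\sum_{r\le x}\leg nr\frac1{\sqrt r}\left(1-\frac{\log r}{\log x}\right)+\log\log x+\frac{\log n}{\log x}+\sum_\gamma\eta(\gamma\log x)+O(\log H),\]
where $\eta$ is a real function with $|\eta(t)|\le t^{-2}$, and with $\eta(t)=\log|t|+O(1)$ for $0<|t|\le1$.
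\end{lem}
\begin{proof}
Let $\kappa\in\{\kappa_n,\kappa_{-n}\}$ and $\sigma\ge1/2$. Moving the contour in $\frac1{2\pi i}\int_{(2)}-\frac{L'}{L}(\sigma+s,\kappa)x^ss^{-2}\,ds$ to the left gives
\[ -\frac{L'}{L}(\sigma,\kappa)=\sum_{k\le x}\frac{\Lambda(k)\kappa(k)}{k^\sigma}\left(1-\frac{\log k}{\log x}\right)+\frac1{\log x}\left(\frac{L'}{L}\right)'(\sigma,\kappa)+\frac1{\log x}\sum_\rho\frac{x^{\rho-\sigma}}{(\rho-\sigma)^2},\]
where $\rho$ runs over all the zeros. Integrate over $\sigma\ge1/2$ and take real parts. The functional equation gives $-\frac{L'}{L}(1/2,\kappa)=\frac12\log n+O(1)$, and the trivial zeros contribute $O(1)$. A zero $1/2+i\gamma$ contributes $\eta(\gamma\log x)$, where
\[ \eta(t)=\Re\int_0^\infty\frac{e^{it-u}}{(u-it)^2}\,du=-\frac{\sin t}{t}-\Re\int_0^\infty\frac{e^{it-u}}{u-it}\,du .\]
The first expression gives $|\eta(t)|\le t^{-2}$, and the second gives the behaviour near $0$. Finally add the formulas for the two characters. The squares of primes contribute $\log\log x+O(1+\sum_{p\mid n}1/p)$, and this error is $O(\log H)$.
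\end{proof}

\subsection{Counting moduli}
Call a set of primes \emph{$\delta$-thin} if it has at most $\delta X/\log X$ elements in $(X/2,X]$ whenever $X\ge2$ is a power of $2$. Such a set has $O(\delta t/\log t)$ elements up to $t$, and the reciprocals of its elements up to $Q$ sum to $O(\delta H)$. The set of all primes is $O(1)$-thin.

Call $q\le Q$ \emph{regular} if its largest prime factor exceeds $Q^{1/H^2}$ and divides $q$ only once. By the standard bound for smooth numbers \cite[Thm.~III.5.1]{Ten}, only $O(Q/\log Q)$ integers $q\le Q$ are not regular.

\begin{lem}\label{lem:count}
Fix $s\ge1$. Let $\mathcal A$ be a set of regular $q\le Q$, and let $\mathcal U$ be a set of positive integers. Suppose each $q\in\mathcal A$ has a factorization $q^\flat=u\,p^{(1)}\cdots p^{(s)}$, where $u\in\mathcal U$, $p^{(s)}$ is the largest prime factor of $q$, and each $p^{(i)}$ lies in a $\delta_i$-thin set depending only on $u,p^{(1)},\ldots,p^{(i-1)}$. Then
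\[ |\mathcal A|\ll_s\frac{QH^{s+1}}{\log Q}\,\delta_1\cdots\delta_s\sum_{u\in\mathcal U}\frac1{\varphi(u)}.\]
\end{lem}
\begin{proof}
Write $q=q'p^{(s)}$, so that $q'\le Q^{1-1/H^2}$ and $(q')^\flat=up^{(1)}\cdots p^{(s-1)}$. Once the other variables are chosen, there are $O(\delta_sQH^2/(q'\log Q))$ choices for $p^{(s)}$. The sum of $1/q'$ over all $q'$ with $(q')^\flat=m$ is at most $2/\varphi(m)$. Now sum over $p^{(s-1)},\ldots,p^{(1)}$ and $u$, in this order.
\end{proof}

\subsection{Sums of random signs}
Random signs are \emph{$M$-wise independent} if any $M$ or fewer of them are independent and uniform on $\{\pm1\}$.

\begin{lem}\label{lem:LO}
For every $\delta>0$ there are integers $J$ and $M$ with the following property. Let $\xi_1,\ldots,\xi_N$ be $M$-wise independent signs. Let $w_1,\ldots,w_N$ be real numbers, at least $J$ of which are $\ge\Delta>0$. Then for every real $c$,
\[ \PP\Big(\Big|\sum_iw_i\xi_i-c\Big|<\Delta\Big)\le\delta.\]
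\end{lem}
\begin{proof}
For fully independent signs, Erd\H{o}s' form of the Littlewood--Offord inequality \cite{Erdos} bounds this probability by $2^{-J}\binom J{\lfloor J/2\rfloor}\le J^{-1/2}$. Diakonikolas, Gopalan, Jaiswal, Servedio and Viola \cite{DGJSV} proved that the probability of any half-space under $M$-wise independent signs is within $\epsilon$ of its probability under independent signs, provided $M\ge C\epsilon^{-2}\log^2(1/\epsilon)$. Here $0<\epsilon<1/2$ and $C$ is absolute. Our event is the difference of two nested half-spaces, so we take $J\ge4/\delta^2$ and $\epsilon=\delta/4$.
\end{proof}

\section{Central values along the divisors of $q$}
Throughout this section $Q\to\infty$. Let $\mathcal Q$ be the set of regular $q\le Q$ with $\omega(q)\le H+H^{2/3}$. It contains almost all $q\le Q$. Put $N_0=\exp(\sqrt{\log Q})$.

\subsection{Upper bounds}
Define
\[ D(n,z)=\sum_{r\le z}\leg nr\frac1{\sqrt r}.\]
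For $n>1$ let $D(n)=D(n,X^{1/H^2})$, where $X$ is the power of $2$ such that the largest prime factor of $n$ lies in $(X/2,X]$.

\begin{lem}\label{lem:upper}
For almost all $q\in\mathcal Q$, every divisor $n>N_0$ of $q^\flat$ satisfies
\[ L_n\le\exp\big(2D(n)+H+O(H/\sqrt{\log H})\big).\]
\end{lem}
\begin{proof}
Let $N_0\le N\le2Q$ and $N^{1/H^4}\le z\le N^{1/H^2}$. Put $k=\lceil H/\sqrt{\log H}\rceil$ and $x=N^{1/(20k)}$, so that $x\ge z$. We have $\eta(t)\le C/(1+t^2)$ for an absolute $C$. Hence \eqref{eq:dominate} and Lemmas~\ref{lem:explicit} and \ref{lem:log} show that every good $n\le N$ satisfies
\[ \log L_n\le2D(n,z)+H+O\big(k+|R(n)|+|P_1(n,x)|\big),\]
where
\[ R(n)=\sum_{r\le x}\leg nr\frac1{\sqrt r}\left(1-\frac{\log r}{\log x}-\mathbf 1_{r\le z}\right).\]
Lemma~\ref{lem:moments} applies to both $R$ and $P_1$, with $v\ll\log H$. So the proportion of $n\le N$ for which either exceeds $H/\log H$ in absolute value is
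\[ \ll\left(\frac{O(k\log^3H)}{H^2}\right)^k+N^{-1/3}\ll(\log Q)^{-10}.\]
Consequently $O(Q(\log Q)^{-10})$ integers $q\le Q$ have such a divisor in $(N/2,N]$.

Now let $q\in\mathcal Q$, and let $n\mid q^\flat$ with $n>N_0$. Choose the power $N$ of $2$ with $n\in(N/2,N]$. The largest prime factor of $n$ is at least $n^{1/(2H)}$, so the cutoff $z=X^{1/H^2}$ defining $D(n)$ lies in the range above. There are only $O(\log^2Q)$ pairs $(N,X)$, and the lemma follows.
\end{proof}

List the prime factors of $q^\flat$ as $p_1<\cdots<p_k$. For $I\subseteq\{1,\ldots,k\}$ write $n_I=\prod_{i\in I}p_i$.

\begin{lem}\label{lem:joint}
Fix $s\ge1$. Let $I_1,\ldots,I_s$ be distinct nonempty subsets of $\{1,\ldots,k\}$, and let $0\le t\le1$. The number of $q\in\mathcal Q$ with $\omega(q^\flat)=k$ and
\[ n_{I_i}>N_0,\quad D(n_{I_i})\ge tH\qquad(1\le i\le s)\]
is at most $QH^{O_s(1)}e^{-st^2H}$.
\end{lem}
\begin{proof}
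Let $\ell_1,\ldots,\ell_b\le Q$ be distinct squarefree integers, where $1\le b\le s$. Let $N_0^{1/(2H)}\le X\le2Q$ and $z=X^{1/H^2}$. We claim that the proportion of primes $p\in(X/2,X]$ with
\begin{equation}\label{eq:large}
\sum_{i\le b}D(p\ell_i,z)\ge btH
\end{equation}
is at most $H^{O_s(1)}e^{-bt^2H}$. We may assume that $m=\lfloor bt^2H\rfloor$ is positive. Take $c_r=\sum_i\leg{\ell_i}r$. The products $\ell_i\ell_{i'}$ with $i\neq i'$ are not squares, so \eqref{eq:grh3} gives
\[ v=\sum_{r\le z}\frac{c_r^2}r\le\frac{bH}2+O_s(\log H).\]
By Lemma~\ref{lem:moments}, applied with exponent $2m$, the proportion in question is at most
\[ 2\left(\frac{2mv}{e(btH)^2}\right)^m+O(X^{-1/3})\le2e^{-m}\left(1+O_s\Big(\frac{\log H}H\Big)\right)^m+O(X^{-1/3}).\]
This proves the claim.

Group the sets $I_i$ by their largest element. Suppose exactly $b\ge1$ of them have largest element $j$. The corresponding divisors are $p_j\ell_1,\ldots,p_j\ell_b$, where the $\ell_i$ are distinct and are determined by $p_1,\ldots,p_{j-1}$. These divisors exceed $N_0$, so $p_j\ge N_0^{1/(2H)}$. By the claim, $p_j$ lies in an $H^{O_s(1)}e^{-bt^2H}$-thin set determined by $p_1,\ldots,p_{j-1}$.

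Apply Lemma~\ref{lem:count}, taking for the $p^{(i)}$ these primes $p_j$ in increasing order, followed by $p_k$ if it is not among them. Let $u$ be the product of the other prime factors of $q^\flat$. Since $\sum_{u\le Q}1/\varphi(u)\ll\log Q$, the result follows.
\end{proof}

\begin{proposition}\label{prop:upper}
Fix an integer $M\ge1$ and $0<\varepsilon<1/2$. Put $\tau=\lambda-1/(4M)$ and $\beta=1+2\tau+\lambda^2-\tau^2$, so that $2<\beta<1+2\lambda$. Let
\[ \mathcal N_q=\{n\mid q^\flat:\ n>N_0,\ D(n)\ge\tau H\}.\]
For almost all $q\le Q$ the following hold.
\begin{enumerate}
\item No nonempty product of at most $M$ distinct elements of $\mathcal N_q$ is a square.
\item The sum of $L_n$ over the divisors $n>1$ of $q^\flat$ outside $\mathcal N_q$ is at most $e^{(\beta+\varepsilon)H}$.
\item The sum of $L_n$ over all divisors $n>1$ of $q^\flat$ is at most $e^{(1+2\lambda+\varepsilon)H}$.
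\end{enumerate}
\end{proposition}
\begin{proof}
We may restrict to $q\in\mathcal Q$ satisfying Lemma~\ref{lem:upper}. Then $k=\omega(q^\flat)$ satisfies $2^k\le e^{(\lambda^2+o(1))H}$.

If $n_{I_1}\cdots n_{I_s}$ is a square, then $I_s$ is determined by $I_1,\ldots,I_{s-1}$. By Lemma~\ref{lem:joint}, the number of $q$ for which $s\le M$ distinct elements of $\mathcal N_q$ multiply to a square is therefore at most
\[ Q\exp\big(((s-1)\lambda^2-s\tau^2+o(1))H\big).\]
This is $o(Q)$, because $s(\lambda^2-\tau^2)\le1/2<\lambda^2$. The first part follows.

For the second part, consider first $n\le N_0$. Jutila \cite{Jutila} proved that the sum of $L(1/2,\chi)^2$ over the primitive quadratic characters of conductor at most $Y$ is $O(Y\log^3Y)$. Hence
\[ \sum_{q\le Q}\ \sum_{\substack{n\mid q^\flat\\1<n\le N_0}}L_n\le Q\sum_{1<n\le N_0}\frac{\mu^2(n)L_n}n\ll Q\log^4N_0=Qe^{2H}.\]
For $n>N_0$, the case $s=1$ of Lemma~\ref{lem:joint} gives, uniformly for $0\le t\le1$,
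\begin{equation}\label{eq:first}
\sum_{q\in\mathcal Q}\#\{n\mid q^\flat:\ n>N_0,\ D(n)\ge tH\}\le Qe^{(\lambda^2-t^2+o(1))H}.
\end{equation}
By Lemma~\ref{lem:upper}, the divisors with $tH\le D(n)<tH+1$ contribute at most
\[ Qe^{(1+2t+\lambda^2-t^2+o(1))H}\]
to $\sum_q\sum_nL_n$. The divisors with $D(n)<0$ trivially obey the same bound with $t=0$. The exponent is increasing on $[0,1]$, so the total from $D(n)<\tau H$ is at most $Qe^{(\beta+o(1))H}$. Markov's inequality gives the second part.

Finally let $\tau'=\lambda+\varepsilon/4<1$. By \eqref{eq:first}, for almost all $q$ no divisor $n>N_0$ of $q^\flat$ has $D(n)\ge\tau'H$. Repeating the last argument with $\tau'$ in place of $\tau$ gives the third part.
\end{proof}

\subsection{Lower bounds}
\begin{lem}\label{lem:lower}
Fix $0<t<\lambda$. Let $Q^{1/H}\le X\le Q$, and let $m\le X^{1/100}$ be squarefree with $\omega(m)\ge H-H^{2/3}$. If $Q$ is large, then $\gg X/\log X$ primes $p\in(X/2,X]$ have the property that
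\[ L_{p\ell}\ge\exp\big((1+2t)H-O(H^{2/3})\big)\qquad\text{for some }\ell\mid m.\]
The implied constants are absolute.
\end{lem}
\begin{proof}
Put $y=(\log Q)^6$, $z=X^{1/H^3}$ and $x=X^{1/10}$, and let
\[ v=\sum_{y<r\le z}\frac1r=\frac H2+O(\log H),\qquad V=e^{2t^2v}.\]
For $\ell\mid m$ define
\[ A_\ell=\sum_{y<r\le z}\leg{p\ell}r\frac1{\sqrt r},\qquad R_\ell=\sum_{r\le x}\leg{p\ell}r\frac1{\sqrt r}\left(1-\frac{\log r}{\log x}-\mathbf 1_{y<r\le z}\right).\]
As in \cite{RadS2015}, we replace $e^{2tA_\ell}$ by a Taylor polynomial,
\[ T_\ell=\sum_{0\le j\le j_0}\frac{(2tA_\ell)^j}{j!},\qquad j_0=2\lceil H^2\rceil.\]
Since $j_0$ is even, $T_\ell>0$. Also $T_\ell\le e^{2tA_\ell}$ whenever $A_\ell\ge0$.

\emph{Passing to independent signs.} All these quantities, as well as $P_i(p\ell,X)$, are polynomials in the signs $\epsilon_r=\leg pr$. Write $\EE$ for expectation when the $\epsilon_r$ are replaced by independent uniform signs. Let $U$ be one of
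\[ 1,\qquad (A_\ell-tH)^2,\qquad R_\ell^2,\qquad P_0(p\ell,X),\qquad P_1(p\ell,X).\]
The absolute values of the coefficients of $T_\ell$ sum to at most $z^{j_0}=X^{o(1)}$. So $T_\ell U$ and $T_\ell T_{\ell'}$ are combinations of symbols $\leg pu$ with squarefree $u\le X$, whose coefficients have total absolute value $O(X^{0.41})$. By \eqref{eq:grh2}, replacing $\EE_p$ by $\EE$ changes their averages by $o(1)$.

For independent signs, Khintchine's inequality gives $\|A_\ell\|_{4j}\le\sqrt{4jH}$. Hence
\[ \|T_\ell-e^{2tA_\ell}\|_4\le\sum_{j>j_0}\big(4e\sqrt{H/j}\big)^j\le e^{-H^2}.\]
Since $\|U\|_2=H^{O(1)}$ and $\|e^{2tA_\ell}\|_2=e^{O(H)}$, we obtain
\begin{equation}\label{eq:transfer}
\EE_p[T_\ell U]=\EE[e^{2tA_\ell}U]+o(1),\qquad \EE_p[T_\ell T_{\ell'}]=\EE[e^{2t(A_\ell+A_{\ell'})}]+o(1).
\end{equation}
Expanding the expectations as products of hyperbolic cosines, and using $\sum_{r\mid m,\,r>y}1/r=o(1)$, we find that
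\begin{equation}\label{eq:Tmoments}
\EE_pT_\ell\sim V,\qquad \EE_p[T_\ell T_{\ell'}]\le V^2\exp\Big(4t^2\sum_{y<r\le z}\leg{\ell\ell'}r\frac1r\Big)+o(1)\ll V^2\quad(\ell\ne\ell').
\end{equation}
The last step uses \eqref{eq:grh3}.

\emph{A likely event.} Let $E_\ell$ be the set of primes $p\in(X/2,X]$ for which
\[ |A_\ell-tH|\le H^{2/3},\quad |R_\ell|\le H^{2/3},\quad Z_1(p\ell,X)\le H^{2/3},\quad Z_0(p\ell,X)\le1.9.\]
Weight the law of the independent signs by $e^{2tA_\ell}$ and normalize. The signs remain independent, and $\epsilon_r$ now has mean $\tanh(2t\leg\ell r/\sqrt r)$ if $y<r\le z$, and mean $0$ otherwise. Under this law:
\begin{itemize}
\item $A_\ell$ has mean $2tv+O(1)=tH+O(\log H)$ and variance at most $H$;
\item $R_\ell$ has mean $O(1)$ and variance $O(\log H)$;
\item $P_0$ and $P_1$ have mean $O(\log z/\log X)=o(1)$.
\end{itemize}
Now give each prime $p\in(X/2,X]$ a probability proportional to $T_\ell$. By \eqref{eq:transfer} and Lemma~\ref{lem:explicit}, the nonnegative quantities $(A_\ell-tH)^2$, $R_\ell^2$ and $Z_1$ have means $O(H)$, $O(\log H)$ and $O(1)$. The mean of $Z_0$ is at most $1.525+o(1)$. Markov's inequality shows that $E_\ell$ has probability at least $1-1.525/1.9-o(1)>0.19$. Thus
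\begin{equation}\label{eq:likely}
\EE_p[T_\ell\mathbf 1_{E_\ell}]\ge V/6.
\end{equation}

Suppose $p\in E_\ell$. The zeros of $L_{p\ell}(s)$ are symmetric about the real axis, and a central zero has even order. So $Z_0\le1.9$ forces $\phi_0(\gamma\log X/2\pi)\le0.95$ for each zero. Hence $p\ell$ is good, and $|\gamma|\log X\gg1$ for all $\gamma$. By \eqref{eq:dominate} we then have $\sum_\gamma|\eta(\gamma\log x)|\ll Z_1(p\ell,X)$. Lemma~\ref{lem:log} gives
\[ \log L_{p\ell}=2A_\ell+2R_\ell+H+O(H^{2/3})=(1+2t)H+O(H^{2/3}).\]

\emph{The second moment.} It remains to show that $Y=\sum_{\ell\mid m}T_\ell\mathbf 1_{E_\ell}$ is nonzero for a positive proportion of $p$. Let $K=2^{\omega(m)}\ge e^{(\lambda^2-o(1))H}$. On $E_\ell$ we have
\[ T_\ell\le e^{2tA_\ell}\le Ve^{(t^2+o(1))H}\le KV,\]
because $t<\lambda$. So \eqref{eq:Tmoments} gives $\EE_pY^2\ll K^2V^2$, while \eqref{eq:likely} gives $\EE_pY\ge KV/6$. The Cauchy--Schwarz inequality finishes the proof.
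\end{proof}

\begin{proposition}\label{prop:lower}
Fix $0<t<\lambda$ and $J\ge1$. For almost all $q\le Q$, at least $J$ divisors $n$ of $q^\flat$ satisfy $L_n\ge e^{(1+2t)H}$.
\end{proposition}
\begin{proof}
Let $y_0=Q^{1/H^3}$. Write $q=uu'$, where the prime factors of $u$ are at most $y_0$ and those of $u'$ exceed $y_0$. The average of $\log u$ over $q\le Q$ is $O(\log y_0)$. Together with the Tur\'an--Kubilius inequality, this shows that almost all $q$ satisfy
\[ u\le Q^{1/(100H)},\qquad\omega(u^\flat)\ge H-H^{2/3}.\]
Fix such a $u$. Let $\mathcal P$ be the set of primes $p\in(Q^{1/H},Q^{1/4}]$ with $L_{p\ell}\ge e^{(1+2t)H}$ for some $\ell\mid u^\flat$. Lemma~\ref{lem:lower}, applied with a slightly larger $t$, gives $\sum_{p\in\mathcal P}1/p\gg\log H$. Split $\mathcal P$ into $J$ parts, each with reciprocal sum $\gg(\log H)/J$.

If $u'$ has a prime factor in every part, we obtain $J$ distinct divisors of the required kind. By the upper bound sieve \cite[\S3.2]{MV}, the number of $u'\le Q/u$ having no prime factor up to $y_0$, and none in some one part, is
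\[ \ll_J\frac{Q}{u\log y_0}H^{-c/J}\]
for an absolute $c>0$. The sum of $1/u$ over all possible $u$ is $O(\log y_0)$, so the total is $o(Q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We may assume $\varepsilon<1/2$. Take $J$ and $M$ from Lemma~\ref{lem:LO} with $\delta=\varepsilon/2$, and let $\beta$ and $\mathcal N_q$ be as in Proposition~\ref{prop:upper}. Since $\beta<1+2\lambda$, we can fix $t<\lambda$ and $0<\varepsilon'<\varepsilon$ with
\[ 1+2t>\beta+\varepsilon',\qquad \tfrac12+t>\alpha-\varepsilon.\]
Almost all $q\le Q$ exceed $\sqrt Q$, lie in $\mathcal Q$, and satisfy the conclusions of Proposition~\ref{prop:upper} (with $\varepsilon'$) and Proposition~\ref{prop:lower}. Fix such a $q$. In \eqref{eq:W} we then have $w_q(n)^2=L_ne^{o(H)}$.

Let $\Delta$ be the $J$th largest of the weights $w_q(n)$. The two propositions give
\[ \Delta\ge e^{(1/2+t-o(1))H},\qquad\sum_{n\notin\mathcal N_q}w_q(n)^2=o(\Delta^2).\]
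In particular, the $J$ largest weights belong to elements of $\mathcal N_q$. Write $W_q=W'+W''$, where $W'$ consists of the terms with $n\in\mathcal N_q$, and choose $a\in G_q$ uniformly at random.

The characters $\xi_n$ are orthonormal, so Chebyshev's inequality gives $\PP(|W''(a)|\ge\Delta/2)=o(1)$. By the first part of Proposition~\ref{prop:upper}, every nonempty product of at most $M$ distinct $\xi_n$ with $n\in\mathcal N_q$ has mean zero. This says that these signs are $M$-wise independent. Applying Lemma~\ref{lem:LO} to $W'$, we get
\[ \PP\big(|W_q(a)-c|<\Delta/2\big)\le\varepsilon/2+o(1)\]
for every real $c$. Take $c=W_q(b)$. Since $\Delta/2\ge(\log q)^{\alpha-\varepsilon}$ for large $Q$, the lower bound in the theorem fails for a proportion at most $\varepsilon/2+o(1)$ of the pairs.

By the third part of Proposition~\ref{prop:upper}, the mean of $C_{q,a,b}^2$ over all pairs is
\[ 2\sum_nw_q(n)^2\le e^{(2\alpha+\varepsilon'+o(1))H}.\]
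So the upper bound fails for a proportion $o(1)$ of the pairs. The last assertion follows from Gorodetsky's theorem, as $C_{q,b,a}=-C_{q,a,b}$. \qed

\section{Proofs of Theorems~\ref{thm:twists} and \ref{thm:res}}
\subsection{Character sum estimates}
In this subsection $X$ is large, and we abbreviate $P_i(n,X)$ to $P_i(n)$. The square of $P_0$ is too long to be averaged over primes using \eqref{eq:grh2}. Following \cite{BP}, we replace the primes by a sieve weight. This lets us use Poisson summation, as in \cite{OS,Sound2000}.

Fix a smooth $\Phi\ge0$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Selberg's sieve \cite[\S3.2]{MV} provides real weights $\theta_f$, for $f\le X^{1/100}$, with $\theta_1=1$, $|\theta_f|\le1$ and $\sum_{f,f'}\theta_f\theta_{f'}/[f,f']\ll1/\log X$. Set
\[ \nu(d)=\Phi(d/X)\Big(\sum_{f\mid d}\theta_f\Big)^2=\Phi(d/X)\sum_{f\mid d}\rho_f.\]
Here $\rho_f$ is supported on $f\le X^{1/50}$, and $\sum|\rho_f|\le X^{1/50}$. We have $0\le\nu(d)\le X^{o(1)}$ and $\sum_d\nu(d)\ll X/\log X$. Moreover $\nu(p)=1$ for primes $p\in(X/2,X]$.

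\begin{lem}\label{lem:off}
If $\ell_1,\ell_2\le X^{1/100}$ are distinct squarefree integers, then
\[ \sum_d\nu(d)P_0(d\ell_1)P_0(d\ell_2)\ll\frac X{\log^2X}.\]
\end{lem}
\begin{proof}
Write $G(t)=g_0(\log t/\log X)$. This function is linear in $\log t$ on $[1,X^{4/5}]$ and vanishes beyond. Multiply the sum by $\log^2X$ and expand it as a sum over $r_1,r_2\le X^{4/5}$. We must show that the result is $O(X)$.

The terms with $r_1=r_2$ give
\[ \sum_d\nu(d)\sum_{r\nmid d}\leg{\ell_1\ell_2}r\frac{\log^2r}rG(r)^2.\]
In the inner sum, the primes $r\le\log^6X$ contribute $O((\log\log X)^2)$. The larger primes contribute $O(1)$ by \eqref{eq:grh3} and partial summation, since the $O(\log X)$ of them dividing $d$ are negligible. So these terms are $O(X)$.

If $r_1\ne r_2$, then $u=r_1r_2$ is squarefree and $1\bmod4$. The Jacobi symbol modulo $u$ is therefore primitive, with Gauss sum $\sqrt u$. Poisson summation gives, with $Y=X/f$,
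\[ \sum_{d\equiv0\bmod f}\Phi\!\left(\frac dX\right)\leg du=\frac Y{\sqrt u}\sum_{k\neq0}\leg{kf}u\widehat\Phi\!\left(\frac{kY}u\right).\]
The terms with $r_1\neq r_2$ thus give $\sum_f\rho_f\Sigma_f$, where
\[ \Sigma_f=Y\sum_{k\ne0}\sum_{r_1\ne r_2}\widehat\Phi\!\left(\frac{kY}{r_1r_2}\right)\prod_{i=1}^2\leg{|k|f\ell_i}{r_i}\frac{G(r_i)\log r_i}{r_i}.\]
Since $\sum_{k\ne0}|\widehat\Phi(kY/r^2)|\ll r^2/Y$, we may drop the condition $r_1\ne r_2$ in $\Sigma_f$ at a cost of $O(X^{4/5}\log X)$.

Split into dyadic ranges $r_i\in(R_i/2,R_i]$ with $R_i\le X^{4/5}$. By the rapid decay of $\widehat\Phi$ we may restrict to $0<|k|\le K_0$, where $K_0=X^{1/100}R_1R_2/Y$. On the dyadic box, the function
\[ B(t_1,t_2)=\frac{G(t_1)G(t_2)}{t_1t_2}\widehat\Phi\!\left(\frac{kY}{t_1t_2}\right)\]
satisfies $\partial_1^i\partial_2^jB\ll R_1^{-1-i}R_2^{-1-j}$ for $i,j\in\{0,1\}$, uniformly in $k$. We apply partial summation in both variables, together with \eqref{eq:grh1}. The sum over $r_1,r_2$ is $O((R_1R_2)^{-1/2}\log^4X)$ if neither $|k|f\ell_1$ nor $|k|f\ell_2$ is a square.

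These two numbers cannot both be squares, as $\ell_1\ne\ell_2$. The first is a square for $O(\sqrt{K_0})$ values of $k$. For these we estimate the sum over $r_1$ trivially, and obtain $O(R_2^{-1/2}\log^2X)$. The other case is symmetric. So the box contributes
\[ \ll Y\log^4X\left(\frac{K_0}{\sqrt{R_1R_2}}+\sqrt{\frac{K_0}{R_1}}+\sqrt{\frac{K_0}{R_2}}\right)\ll X^{0.01}\log^4X\left(X^{4/5}+X^{9/10}\right).\]
Hence $\Sigma_f\ll X^{0.92}$, and $\sum_f\rho_f\Sigma_f\ll X^{0.94}$.
\end{proof}

For $\ell_1=\ell_2$ we use the zeros to shorten the sum over primes. Let $P^*(n)=P_0(n)$ if $n$ is not a square, and let $P^*(n)=0$ otherwise.

\begin{lem}\label{lem:diag}
If $\ell\le X^{1/100}$, then $\sum_d\nu(d)P^*(d\ell)^2\ll X/\log X$.
\end{lem}
\begin{proof}
For squarefree $1<n\le X^2$, Lemma~\ref{lem:explicit} and \eqref{eq:dominate} give
\[ |P_0(n)|\ll1+Z_0(n,X)\ll1+Z_1(n,X)\ll1+|P_1(n)|.\]
Removing a square factor from $n\le X^2$ changes $P_i(n)$ by $O(\sum_{r\mid n}\log r/\log X)=O(1)$. So $P^*(n)\ll1+|P_1(n)|$ for all $n\le X^2$.

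Now expand $\sum_d\nu(d)P_1(d\ell)^2$. The terms with $r_1=r_2$ give $O(\sum_d\nu(d))$. If $r_1\neq r_2$, periodicity and partial summation give $\sum_d\nu(d)\leg d{r_1r_2}\ll X^{1/50}r_1r_2$. Since $r_i\le X^{1/10}$, these terms contribute $O(X^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
We may assume $X$ is large. First, Lemma~\ref{lem:off} remains true with $P^*$ in place of $P_0$. Indeed, there are $O(\sqrt X)$ values $d\le2X$ for which one of $d\ell_1,d\ell_2$ is a square. The corresponding factor is $O(X^{2/5})$, while the other is $O(\log^2X)$ by \eqref{eq:grh1}. These values contribute at most $X^{9/10+o(1)}$. Together with Lemma~\ref{lem:diag}, this yields
\[ \sum_d\nu(d)\Big(\sum_{\ell\in\mathcal L}P^*(d\ell)\Big)^2\ll\frac{KX}{\log X}+\frac{K^2X}{\log^2X}.\]
If $p\in(X/2,X]$ and $p\ell$ is bad, then $Z_0(p\ell,X)\ge2$, and \eqref{eq:Z0} gives $P^*(p\ell)\le-1/10$. Each prime counted in the theorem therefore contributes at least $K^2/100$ to the left-hand side.
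\end{proof}

\subsection{Conclusion of proof}
Let $B_q$ be the group of multiplicative functions $\psi$ from the divisors of $q^\flat$ to $\{\pm1\}$ such that $\psi(n)=1$ for every good $n\mid q^\flat$.

\begin{proposition}\label{prop:generate}
Fix $h\ge1$. The number of $q\le Q$ with $|B_q|\ge2^h$ is at most $Q(\log Q)^{-1+2^{-h}+o(1)}$.
\end{proposition}
\begin{proof}
As before, let $p_1<\cdots<p_k$ be the prime factors of $q^\flat$. Put $T=\lceil H/\sqrt{\log H}\rceil$. After discarding $O(Q/\log Q)$ moduli, we may assume that $q$ is regular, that $k\le10H$, and that
\begin{equation}\label{eq:spacing}
p_1\cdots p_{j-T}\le p_j^{1/100}\qquad(1\le j\le k),
\end{equation}
where empty products equal $1$. The condition on $k$ is justified by $\sum_{q\le Q}2^{\omega(q)}\ll Q\log Q$. If $k\le10H$ and \eqref{eq:spacing} fails, then $\log\log p_j-\log\log p_{j-T}\le\log(1000H)$. So $q$ has $T$ distinct prime factors in one of $O(H)$ fixed intervals, in each of which $\sum1/p\le2\log H$. The number of such $q$ is $O(QH(2\log H)^T/T!)=O(Q/\log Q)$.

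For squarefree $m$ put
\[ \delta(m)=2^{-\omega(m)}+\frac1{\log2m}.\]
Theorem~\ref{thm:twists} has the following consequence.
\begin{itemize}
\item[($*$)] If $\mathcal L$ consists of at least half of the divisors of $m$, then the primes $p\ge m^{100}$ with $p\ell$ bad for all $\ell\in\mathcal L$ form an $O(\delta(m))$-thin set.
\end{itemize}
We shall also use the estimates
\begin{equation}\label{eq:sums}
\sum_{\substack{u\le Q\\ \omega(u)\le3T}}\frac{\mu^2(u)}{\varphi(u)}\le\sum_{j\le3T}\frac{(H+O(1))^j}{j!}=e^{o(H)},\qquad
\sum_{m\le Q}\frac{\mu^2(m)2^{\omega(m)}\delta(m)^{h+1}}{\varphi(m)}\ll_h(\log Q)^{2^{-h}}.
\end{equation}
For the second, note that $2^{\omega(m)}\delta(m)^{h+1}\ll_h2^{-h\omega(m)}+2^{\omega(m)}/\log^2 2m$. The last term contributes $O(H)$ by partial summation. Now suppose $|B_q|\ge2^h$. We distinguish two cases.

\emph{Case 1: $\psi(p_j)=1$ for all $\psi\in B_q$ and all $j\le k-2T$.} There are then at least $h$ indices $j>k-2T$ for which some $\psi\in B_q$ has $\psi(p_j)=-1$. Let $m=p_1\cdots p_{k-3T}$. For such $j$ and $\psi$, and every $\ell\mid m$, we have $\psi(p_j\ell)=-1$, so $p_j\ell$ is bad. By \eqref{eq:spacing} and ($*$), these primes $p_j$ lie in an $O(\delta(m))$-thin set depending only on $m$.

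For each $m$, apply Lemma~\ref{lem:count} to $h$ of these primes, together with $p_k$ if it is not among them. The rest of $q^\flat$ is $m$ times an integer with at most $3T$ prime factors. Since $\delta(m)^h\le2^{\omega(m)}\delta(m)^{h+1}$, summing over $m$ with \eqref{eq:sums} gives the required bound.

\emph{Case 2: some $\psi\in B_q$ is nontrivial on the divisors of $m=p_1\cdots p_{k-2T}$.} Let $\mathcal L_+$ and $\mathcal L_-$ be the sets of $\ell\mid m$ with $\psi(\ell)=1$ and $\psi(\ell)=-1$. Each contains half of the divisors of $m$. Let $p$ be one of the $h+1$ largest prime factors of $q$. Then $p\ge m^{100}$ by \eqref{eq:spacing}. Also $\psi(p\ell)=-1$ throughout one of the sets $\mathcal L_\pm$, so $p\ell$ is bad throughout that set. By ($*$), these $h+1$ primes lie in an $O(\delta(m))$-thin set depending only on $m$ and on the restriction of $\psi$ to the divisors of $m$.

For each $m$ there are at most $2^{\omega(m)}$ such restrictions. We apply Lemma~\ref{lem:count} to each of them and sum over $m$ with \eqref{eq:sums}. This again gives the required bound.
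\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $a,b\in G_q$, with $a$ a quadratic residue. By \eqref{eq:W},
\[ C_{q,a,b}=2\sum_{\substack{n\mid q^\flat\\ \xi_n(b)=-1}}w_q(n).\]
This is positive, so that $a$ beats $b$, unless the function $n\mapsto\xi_n(b)$ belongs to $B_q$. That function determines the coset of $b$ modulo squares, and it is trivial only when $b$ is a residue. Outside the exceptional set of Proposition~\ref{prop:generate} we have $|B_q|\le2^{h-1}$, so fewer than $2^{h-1}$ cosets of nonresidues remain. The case $h=1$ is the first assertion.
\end{proof}

\section{Martin's conjecture}
We prove Theorem~\ref{thm:omega}. By \cite[Thm.~2.1]{Gor}, GRH implies both of its inequalities for a density-$1$ set of $n$, provided that
\[ \sum_{\substack{\chi\bmod q\\ \chi\text{ real}}}(\chi(a)-\chi(b))L\left(\tfrac12,\chi\right)>0.\]
Since $a$ is a residue, every term is nonnegative. It therefore suffices to find one real $\chi \bmod q$ with $\chi(b)=-1$ and $L(1/2,\chi)\neq0$.

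If $b\notin G_q$, then $4\mid q$ and $b\equiv3\bmod4$. The character induced by $\quadratic$ will do, because $L(1/2,\quadratic)=1-3^{-1/2}+5^{-1/2}-\cdots>0$. Now let $b\in G_q$. By Proposition~\ref{prop:generate} with $h=1$ we may assume that $B_q$ is trivial. Then $\xi_n(b)=-1$ for some good $n\mid q^\flat$, and any real character modulo $q$ extending $\xi_n$ will do. \qed

\end{document}
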